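\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\hhp}{{{\mathfrak h}^\perp}}
\newcommand{\ttt}{{\mathfrak t}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hol}{\operatorname{hol}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Spliced Sum Formula for the SU(3) Casson Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

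\begin{abstract}
We determine the SU(3) Casson invariant of the spliced sum of two arbitrary knots in integral homology 3-spheres. As an application, we show that the integer valued SU(3) Casson invariant can be odd, contrary to a conjecture of Boden, Herald and Kirk.
\end{abstract}

\maketitle

\section{Introduction}

Boden and Herald defined the invariant $\la_{SU(3)}$ of integral homology 3-spheres in \cite{bh1} and computed it for connected sums in \cite{bh2}. This paper computes it for a homology sphere cut along a torus.

For $i=1,2$, let $K_i$ be an oriented knot in an oriented homology sphere $Y_i$, with exterior $X_i$, meridian $\mu_i$ and longitude $\ell_i$. The \emph{spliced sum} is the homology sphere $Y=X_1\cup_T X_2$ formed by setting $\mu_1=\ell_2$ and $\ell_1=\mu_2$. Alexander polynomials are symmetric with $\Delta(1)=1$, and $\la_{SU(2)}$ is twice Casson's integer, as in \cite{walker}.

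\begin{thm}\label{main}
For any two knots $K_1\subset Y_1$ and $K_2\subset Y_2$,
\begin{equation}\label{formula}
\begin{split}
\la_{SU(3)}(Y)={}&\la_{SU(3)}(Y_1)+\la_{SU(3)}(Y_2)\\
&+4\,\la_{SU(2)}(Y_1)\,\la_{SU(2)}(Y_2)-\Delta''_{K_1}(1)\,\Delta''_{K_2}(1).
\end{split}
\end{equation}
\end{thm}

Since $\la_{SU(2)}$ is additive under splicing \cite{bn,fm}, we can restate this as follows.

\begin{cor}
The invariant $\Lambda=\la_{SU(3)}-2\la_{SU(2)}^2$ satisfies
$$\Lambda(Y)=\Lambda(Y_1)+\Lambda(Y_2)-\Delta''_{K_1}(1)\,\Delta''_{K_2}(1).$$
\end{cor}

Every torus in a homology sphere is a splicing torus \cite{en}. Thus, for example, the computation of $\la_{SU(3)}$ for Seifert fibered homology spheres reduces to the case of three singular fibers.

Boden, Herald and Kirk \cite{bhk1} introduced an integer valued variant $\tau_{SU(3)}$. Proposition \ref{tau splice} gives its spliced sum formula, and this has two consequences.

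\begin{thm}\label{S3}
If $K_1$ and $K_2$ are any knots in $S^3$, then
$$\tau_{SU(3)}(Y)=\la_{SU(3)}(Y)=-\Delta''_{K_1}(1)\,\Delta''_{K_2}(1).$$
\end{thm}

\begin{thm}\label{odd}
There is a spliced sum $Y$ of a knot in $\Sigma=\Sigma(2,3,5,7,11)$ with the trefoil such that $\tau_{SU(3)}(Y)-\tau_{SU(3)}(\Sigma)$ is odd. In particular, $\tau_{SU(3)}(Y\#\Sigma)$ is odd.
\end{thm}

Theorem \ref{odd} disproves the conjecture in \cite{bhk2} that $\tau_{SU(3)}$ is always even. That paper proves evenness when all nontrivial flat connections are regular.

Spliced sums of torus knots were first studied in \cite{bh3}, which is the source of the conjecture that the invariant is a multiple of the product of the Casson knot invariants $\frac12\Delta''_{K_i}(1)$. Boden and Himpel \cite{bhi} raised the general splicing problem and treated the $(2,q)$ torus knots. Theorem \ref{S3} proves the proportionality for all knots in $S^3$, with the factor $-4$. This disagrees with \cite{bhi}, where the factor is positive: it is given as $16$ in the abstract and as $4$ in the introduction of the arXiv version. The remark at the end of Section \ref{sec both} checks our absolute value by hand and explains our sign. For a splicing formula for the LMO invariant, see \cite{mm}.

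The proof uses the method of \cite{bh2}. We perturb on the two sides separately and evaluate each family of gluing parameters by its Euler characteristic. Here the families are tori, so only isolated points contribute, as was observed for torus knots in \cite{bh3}. We identify the count of the new isolated points with the intersection number of two curves of $SU(2)$ connections. These curves have endpoints at roots of the Alexander polynomials. The essential point, Lemma \ref{cancel}, is that the error caused by these endpoints cancels the change in the correction term of $\la_{SU(3)}$.

We first fix notation. Put $Q=S(U(2)\times U(1))$, $\kappa=\diag(i,-i,0)$ and $\zeta=\diag(i,i,-2i)$. Then $su(3)=\hh\oplus\hhp$, where $\hh=su(2)\oplus\RR\zeta$ and $\hhp\cong\CC^2$. Let $T_0\subset SU(3)$ be the diagonal torus and $\ttt$ its Lie algebra. A connection is \emph{irreducible}, \emph{reducible} or \emph{abelian} according as its stabilizer is $\ZZ_3$, is a circle, or contains a maximal torus. The trivial connection is $\theta$.

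Given a perturbation $h$, a \emph{solution} is an $h$-perturbed flat connection. Its deformation complex is
\begin{equation}\label{complex}
\Omega^0\xrightarrow{\,d_A\,}\Omega^1\xrightarrow{\,d_A+S\,}\Omega^2\xrightarrow{\,d_A\,}\Omega^3,
\qquad S=-4\pi^2*\operatorname{Hess}_Ah .
\end{equation}
We write $H^*(\,\cdot\,;E)$ for the cohomology of (\ref{complex}) with coefficients in an invariant subspace $E\subset su(3)$. A solution on a closed manifold is \emph{regular} if $H^1=0$. Folding up (\ref{complex}) gives the perturbed odd signature operator on $\Omega^0\oplus\Omega^1$. Its spectral flow is taken with the $(-\epsilon,-\epsilon)$ convention of \cite{bhk1}. Set
$$\ve(A)=(-1)^{\SF(\theta,A)},\qquad r(A)=\SF_\hhp(\theta,A)-4\CS(\widehat A)+2,$$
where in the second formula $A$ is reducible and $\widehat A$ is a nearby flat connection. Let $\MM^*_h$ and $\MM^r_h$ be the sets of gauge orbits of irreducible and reducible solutions.

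\begin{prop}[\cite{bh1,bhk1,taubes}]\label{def}
If $h$ is small and all solutions on the homology sphere $Y$ are regular, then
$$\la_{SU(3)}(Y)=\sum_{\MM^*_h}\ve(A)+\frac12\sum_{\MM^r_h}\ve(A)\,r(A).$$
Moreover $\sum_{\MM_h^r}\ve(A)=\pm\la_{SU(2)}(Y)$, with a sign independent of $Y$.
\end{prop}

We perturb by sums of cylinder functions
$$A\mapsto\int_{D^2}F\big(\hol_1(A,x),\dots,\hol_n(A,x)\big)\,\eta(x).$$
Here the holonomies are taken around $n$ immersed solid tori with a common meridional disk, $\eta$ is a bump form, and $F$ is a smooth conjugation invariant function on $SU(3)^n$. Proposition \ref{def} remains valid for this class \cite{bz}.

\section{Gluing along a Torus and Higher Dimensional Components}

Let $X$ be the exterior of a knot $K$ in a homology sphere, with meridian $\mu$, longitude $\ell$ and boundary $T$. Fix a collar of $T$ and a map $\phi:X\to\RR/\ZZ$ of degree one on $\mu$ which is linear on $T$ and constant in the collar direction. Let $R_K\subset U(1)$ consist of $-1$ and the roots of $\Delta_K$ of modulus one. A flat line bundle on $X$ with holonomy $y$ along $\mu$ is acyclic unless $y=1$ or $\Delta_K(y)=0$.

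Call a cylinder function \emph{adapted} if
\begin{itemize}
\item its solid tori lie in $X$ outside the collar,
\item $F$ vanishes near the commuting $n$-tuples, and
\item $F|_{Q^n}$ factors through the projection $Q^n\to SO(3)^n$.
\end{itemize}
Choose a countable family that is dense among the adapted functions, and also among those with $F|_{Q^n}=0$. As in \cite{km}, its rapidly convergent linear combinations form a Banach space $\FF_K$ of perturbations.

For $h\in\FF_K$ the abelian solutions on $X$ are flat, and $S=0$ at each of them. The reducible solutions are gauge equivalent to the connections $B+c\,\zeta$, where $B$ is a nonabelian $SU(2)$ solution and $c$ is a closed real 1-form. In particular, $\ell$ acts trivially on the invariant line. The set of $SU(2)$ solutions is preserved by \emph{twisting} with the nontrivial character $\pi_1X\to\{\pm1\}$, and a reducible solution determines $B$ up to twisting.

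A nonabelian $B$ is \emph{dihedral} if its holonomy normalizes a maximal torus of $SU(2)$. Equivalently, its $SO(3)$ holonomy has nontrivial centralizer. In that case $\mu$ lies outside the torus and $\ell$ inside, so $\mu$ has eigenvalues $\pm i$ and $\ell=\pm1$. A flat connection with holonomy in the normalizer has $\ell=1$, because $\ell$ lies in the second derived subgroup of $\pi_1X$. By compactness, all dihedral solutions have $\ell=1$ when $h$ is small.

Given a solution $A$, there are finitely many loops whose holonomies have the same centralizer as $A$ and whose derivatives embed $H^1(X;su(3))$ in the normal space to the conjugation orbit (see \cite{taubes,bz}). The noncommuting tuples that are conjugate into $Q^n$ form a submanifold of $SU(3)^n$. Compactly supported invariant functions on this submanifold extend invariantly, with any prescribed invariant normal Hessian at a given point. Using thin solid tori, we obtain three facts.
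\begin{enumerate}
\item[(A1)] At an irreducible solution, the differentials of the elements of $\FF_K$ span the dual of $H^1(X;su(3))$.
\item[(A2)] At a nonabelian, nondihedral $SU(2)$ solution, they span the dual of $H^1(X;su(2))$.
\item[(A3)] At a reducible solution, the Hessians of those elements that vanish on all reducible connections span the Hermitian forms on $H^1(X;\hhp)$.
\end{enumerate}

On $Y$ we use the perturbation $h=h_1+h_2$ with $h_i\in\FF_{K_i}$.

\begin{prop}\label{generic}
For generic small $(h_1,h_2)$ and $\{i,j\}=\{1,2\}$ the following hold.
\begin{enumerate}
\item[(i)] Every nonabelian, nondihedral $SU(2)$ solution on $X_i$ has noncentral boundary holonomy and $\dim H^1(X_i;su(2))=1$. The $SU(2)$ solutions on the $+1$ surgery along $K_i$ are regular.
\item[(ii)] All solutions on $Y_i$ are regular. For a nontrivial one, the holonomy along $K_i$ has distinct eigenvalues, no ratio of which lies in $R_{K_j}$.
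\item[(iii)] A nontrivial solution on $Y$ is not dihedral on either side, and it restricts on $T$ to a sum of three distinct characters. Moreover,
$$H^1(X_1;su(3))\oplus H^1(X_2;su(3))\longrightarrow H^1(T;su(3))$$
is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
We apply the Sard--Smale theorem, using the analytic setting for manifolds with boundary in \cite{herald1}. Take a solution on $X$ as in (A1) or (A2), let $\mathfrak l$ be $su(3)$ or $su(2)$ accordingly, and put $\mathfrak z=H^0(T;\mathfrak l)$. With the boundary value held fixed, the linearized problem has kernel $H^1(X,T;\mathfrak l)/\mathfrak z$ and cokernel $H^2(X,T;\mathfrak l)\cong H^1(X;\mathfrak l)^*$. Its index is $-\dim\mathfrak z$, since $\chi(X,T)=0$ and the relative cohomology vanishes in degrees $0$ and $3$. Variations of $h$ fill the cokernel.

The flat connections on $T$ of type $\mathfrak z$ depend on $2\dim\mathfrak c$ parameters, where $\mathfrak c$ is the center of $\mathfrak z$. So the pairs (solution, perturbation) of this type form a Banach manifold which submerses onto these parameters and has index $2\dim\mathfrak c-\dim\mathfrak z$ over $\FF_K$. The index is the rank of $\mathfrak l$ if $\mathfrak z$ is abelian, and is at most $-2$ otherwise. Hence nonabelian $\mathfrak z$ occurs neither for generic $h$ nor along a generic path, and we discard it. The submersion also gives transversality to the condition $\mu\ell=1$. This proves (i).

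Let $\TT=\operatorname{Hom}(\pi_1T,T_0)$. Equip each solution on $X_i$ with an ordered splitting of its boundary holonomy into three lines, one of which is the invariant line in the reducible case. Leave out the dihedral solutions for now. The pairs (solution, perturbation) then form Banach manifolds of index $2$ over $\FF_{K_i}$. Each of them submerses onto a subtorus of $\TT$:
\begin{itemize}
\item irreducible solutions onto all of $\TT$;
\item reducible solutions onto the subtorus where one entry of $\ell_i$ equals $1$;
\item abelian solutions onto the subtorus $\ell_i=1$.
\end{itemize}
The subtori for $i=1$ constrain only $\ell_1$, and those for $i=2$ constrain only $\ell_2=\mu_1$, so they meet transversely. Each fiber product over $\TT$ is therefore a Banach manifold of index $0$ over $\FF_{K_1}\times\FF_{K_2}$, and it submerses onto the intersection of the two subtori.

If both sides are abelian, then $\mu_1=\mu_2=1$ and the solution is trivial. In every other case a general point of the intersection has three distinct characters. If $X_j$ is the abelian side, a general point also has no eigenvalue ratio of $\ell_i$ in $R_{K_j}$. The exceptions lie in finitely many submanifolds of positive codimension, so generic perturbations avoid them.

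When the characters are distinct and $X_i$ is a reducible side, $H^*(T;\hhp)=0$. Hence $H^1(X_i;\hhp)$ is the kernel of a Hermitian Fredholm problem. The functions in (A3) do not move reducible solutions and vary this problem arbitrarily on its kernel. So the locus where the kernel has complex dimension $k>0$ has codimension $k^2$ in the fiber product, and it too is avoided.

For the remaining solutions, the tangent space to the moduli space of each side is all of $H^1(X_i;su(3))$. At a regular value of the projection we therefore get the isomorphism in (iii). The case where $X_j$ is abelian applies equally with a solid torus in place of $X_j$, and together with Mayer--Vietoris it gives (ii).

Finally, suppose a solution on $Y$ is dihedral on $X_i$. Then $\mu_j=\ell_i=1$, so its restriction to $X_j$ extends over $Y_j$. Its holonomy along $K_j$ has an eigenvalue ratio $-1\in R_{K_i}$, contrary to (ii).
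\end{proof}

Fix such a perturbation. Let $A$ be a nontrivial solution on $Y$, diagonal on $T$, and let $\Gamma_i\subset T_0$ be the stabilizer of $A|_{X_i}$. The stabilizer of $A|_T$ is $T_0$. So the orbits obtained by regluing the two halves of $A$ form the torus
$$C=T_0/\Gamma_1\Gamma_2 .$$
By Proposition \ref{generic}(iii) and Mayer--Vietoris, $H^1(Y;su(3))$ is the tangent space of $C$. Thus $C$ is a nondegenerate critical manifold, and by compactness there are finitely many of them. They are of three types.
\begin{enumerate}
\item[(a)] $A$ is abelian on exactly one side. Then $C$ is a point.
\item[(b)] $A$ is reducible on both sides, with different invariant lines. Then $\Gamma_1\Gamma_2=T_0$, and $C$ is a single irreducible orbit.
\item[(c)] In all other cases $C$ is a circle or a 2-torus. Its orbits are all irreducible or all reducible.
\end{enumerate}

\begin{prop}\label{tori}
A component of type {\rm(c)} contributes zero to each of the sums in Proposition \ref{def}.
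\end{prop}

\begin{proof}
Add to $h$ a small multiple of a perturbation $f$ whose restriction to $C$ is Morse. Lemmas 7 and 10 of \cite{bh2}, whose proofs apply unchanged to cylinder functions, describe the result. The solutions near $C$ are regular and correspond to the critical points of $f|_C$. The sign $\ve$ of each is a fixed sign times $(-1)^{\text{Morse index}}$. In the reducible case $H^1(Y;\hhp)=0$ along $C$, so $r$ takes the same value at all of them. Each contribution is therefore a multiple of $\chi(C)=0$.
\end{proof}

\section{Point Components Abelian on One Side}

Write $Y_1=X_1\cup_TV$, where $V$ is a solid torus. The restriction to $T$ of the map $\phi$ of $X_2$ extends over $V$ as the projection to its core. A solution $A$ on $Y_1$ can be gauged so that it equals $\xi\,d\phi$ on $V$ and on the collar, with $\xi\in\ttt$. Let $A'$ be the connection on $Y$ which is $A$ on $X_1$ and $\xi\,d\phi$ on $X_2$. This construction, and its counterpart for $Y_2$, identify the components of type (a) with the nontrivial orbits of solutions on $Y_1$ and $Y_2$.

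The Chern--Simons form of $\xi\,d\phi$ vanishes, so $\CS(A')=\CS(A)$. The values of $\CS$ on flat connections form a discrete set, and $\CS(\widehat A)$ is the one nearest to $\CS(A)$. Hence this term too is the same for $A$ and $A'$. The next lemma compares the spectral flows. In it, $A$ need not be regular and $h_1$ may be zero.

\begin{lem}\label{replace}
Let $E=su(3)$, or let $A$ be an $SU(2)$ connection and $E=\hhp$. Suppose no eigenvalue of $\exp\xi$ on $E$ is a root of $\Delta_{K_2}$. Then $H^*(Y;E)\cong H^*(Y_1;E)$, and
$$\SF_E(\theta,A')-\SF_E(\theta,A)$$
is an even integer depending only on $(Y_2,K_2)$, $E$ and $\xi$. It vanishes if $\xi=0$.
\end{lem}

\begin{proof}
Let $Z$ denote $X_2$ or $V$, and use the path $(tA,tS)$, which equals $t\xi\,d\phi$ on $Z$. Let $\Lambda(t)$ and $\Lambda_Z(t)$ be the Cauchy data spaces on $T$ of the operators on $X_1$ and $Z$. Unique continuation bounds the unperturbed operator below on forms vanishing on $T$, so it persists when the small term $tS$ is added. These spaces therefore form continuous paths of Lagrangians, and the spectral flow on $X_1\cup Z$ is the Maslov index of the pair $(\Lambda(t),\Lambda_Z(t))$; see \cite{nic,bf,hkl}.

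Take $t=0$ or $1$. By hypothesis, $H^*(Z;E)$ injects into $H^*(T;E)$, and its image $W$ is the same for both choices of $Z$. With Mayer--Vietoris this gives the first assertion. It also shows that there are no $L^2$ harmonic forms on $Z$ with a cylindrical end attached. So when the collar of $Z$ is stretched, $\Lambda_Z(t)$ converges to $P\oplus W$, where $P$ is the Atiyah--Patodi--Singer spectral subspace \cite[Theorem 8.5]{kl}. This limit is also the same for both choices of $Z$.

We claim that the dimension of the intersection with $\Lambda(t)$ is constant during the stretching, limit included (compare \cite[Lemma 8.10]{kl}). At finite length it is $\dim(H^0\oplus H^1)(X_1\cup Z;E)$. In the limit, the intersection consists of the extended $L^2$ solutions on $X_1$ with limiting value in $W$. Since (\ref{complex}) is a self-dual complex that is flat near $T$, integration by parts shows that extended $L^2$ solutions are closed and coclosed. As in the flat case, the $L^2$ ones represent the kernel of $H^1(X_1;E)\to H^1(T;E)$, and the limiting values fill the image $W_1$ of $H^*(X_1;E)$. The dimension is thus that of this kernel plus $\dim(W_1\cap W)$. By Mayer--Vietoris and duality on $T$, this agrees with the value at finite length. So the stretching paths have Maslov index zero.

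Join the paths $\Lambda_{X_2}(t)$ and $\Lambda_V(t)$ at both ends by the stretching paths to form a loop $\mathcal L$. The difference of spectral flows is the Maslov index of $\mathcal L$ paired with the loop that runs along $\Lambda(t)$ and back. The latter loop is contractible. So the difference is the Maslov index of $\mathcal L$ relative to a fixed Lagrangian, which we may deform to one of Atiyah--Patodi--Singer type. This number does not involve $X_1$ or $A|_{X_1}$.

The loop $\mathcal L$ splits according to the weights of $T_0$ on $E$. On the weight zero part it retraces itself, and the same holds on all of $E$ if $\xi=0$. On each other part it is a loop of complex subspaces, so its index is even.
\end{proof}

For an $SU(2)$ solution $B$ on $Y_i$, let $\beta_B\in[0,\pi]$ be the angle of its holonomy along $K_i$, so that the eigenvalues are $e^{\pm i\beta_B}$. For any knot $K$ and any $\beta\in[0,\pi]$ with $\Delta_K(e^{i\beta})\ne0$, let $s_K(\beta)$ be the integer of Lemma \ref{replace} for $K_2=K$, $E=\hhp$ and $\xi=\beta\kappa$.

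We shall twice use the following \emph{test knot}. Let $Y_0$ be the connected sum of two Poincar\'e spheres. Let $K_0\subset Y_0$ represent the product of two elements of order four, one from each factor of $\pi_1Y_0$. The nontrivial flat $SU(2)$ connections on $Y_0$ form four regular points, where $\beta=\pi/2$, and four nondegenerate copies of $SO(3)$. Let $C_0$ be one of these copies. Every element of $SU(2)$ is a product of two traceless elements, so $\beta$ takes all values in $[0,\pi]$ on $C_0$. By Mayer--Vietoris, $H^*(Y_0;\hhp)$ has constant dimension on $C_0$.

\begin{lem}\label{s const}
The function $s_K$ is locally constant, and it vanishes near $0$.
\end{lem}

\begin{proof}
Splice $K$ with $K_0$, and choose a continuous family $A_\beta$ representing points of $C_0$ with $A_\beta=\beta\kappa\,d\phi$ on $V$. On any interval where $\Delta_K(e^{i\beta})\neq0$, the kernels of the $\hhp$ operators of $A_\beta$ and $A'_\beta$ have constant dimension. So neither family has spectral flow there. Finally, $s_K(0)=0$.
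\end{proof}

By Proposition \ref{generic}(ii), Lemma \ref{replace} applies to every nontrivial solution on $Y_1$ or $Y_2$. It gives $\ve(A')=\ve(A)$, and $r(B')=r(B)+s_{K_j}(\beta_B)$ for reducible $B$ on $Y_i$. The components of type (a) therefore contribute
\begin{equation}\label{type a}
\la_{SU(3)}(Y_1)+\la_{SU(3)}(Y_2)+\frac12\sum_{\{i,j\}=\{1,2\}}\ \sum_{B\in\MM^r_{h_i}(Y_i)}\ve(B)\,s_{K_j}(\beta_B).
\end{equation}
Here and below, the outer sum is over the two ordered pairs $(i,j)$.

\section{Point Components Reducible on Both Sides}\label{sec both}

Return to a single knot exterior $X$. Consider the gauge classes of pairs consisting of a nonabelian, nondihedral $SU(2)$ solution and an eigenline of its boundary holonomy. By Proposition \ref{generic}(i) they form a 1-manifold. Let $m$ and $l$ be the eigenvalues of $\mu$ and $\ell$ on the line. Twisting replaces $m$ by $-m$, so it acts freely. Let $\ga$ be the quotient, with the map
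$$(a,b)=(m^2,l):\ga\longrightarrow U(1)^2 .$$
The image misses $(1,1)$.

This map is proper over the complement of $R_K\times\{1\}$. Indeed, the space of all $SU(2)$ solutions is compact, and the dihedral ones lie over $(-1,1)$. An abelian solution $A$ has $b=1$. If $\Delta_K(a)\ne0$, then $H^1(X;su(2))=H^0(X;su(2))\,d\phi$. The abelian solutions $A+\xi\,d\phi$ with $\xi\in H^0$ then fill the Kuranishi model, so no nonabelian solution is near $A$.

Write $\ga_i$ for the curve of $X_i$, and $\ga_2^t$ for $\ga_2$ with its two coordinates exchanged. In a component of type (b), order the eigenlines on $T$ so that $e_3$ is invariant over $X_1$ and $e_2$ is invariant over $X_2$. Then $\ell_1$ is trivial on $e_3$ and $\mu_1=\ell_2$ is trivial on $e_2$, so
$$\mu_1=\diag(x,1,x^{-1}),\qquad \ell_1=\diag(y,y^{-1},1).$$
With the eigenline $e_1$, the two $SU(2)$ solutions give a point of $\ga_1$ over $(x,y)$ and a point of $\ga_2$ over $(y,x)$. Conversely, such a pair of points determines the two reducible solutions. So \emph{the components of type {\rm(b)} are the intersection points of $\ga_1$ and $\ga_2^t$.}

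To compare signs we use determinant lines. On a compact manifold $M$, complete (\ref{complex}) in Sobolev norms that lose one derivative at each step. For arbitrary $(A,S)$ it is a compact perturbation of the de Rham complex. Adding a fixed parametrix of that complex gives a Fredholm operator from odd to even forms. Its determinant line $\DD(M)$ varies continuously with $(A,S)$, and it is $\det H^*$ whenever (\ref{complex}) is a complex.

We orient $\DD(M)$ by transport from $(\theta,0)$. There we use the bases of real cohomology given by the meridian, the longitude and the orientation; for $X$ the basis is $1,d\phi$. On a homology sphere, the transported orientation at an acyclic solution differs from the canonical one by $\ve(A)$, up to a universal sign. The $SU(n)$ gauge groups of $X$, $V$ and $T$ are connected, so on these spaces the orientations are gauge invariant.

Let $X_1$ and $X_2$ overlap in a collar of $T$. The Mayer--Vietoris short exact sequence of forms commutes with (\ref{complex}) for all $(A,S)$ with $S$ supported away from the collar. It gives a continuous isomorphism
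\begin{equation}\label{MV}
\DD(Y)\otimes\DD(T)\cong\DD(X_1)\otimes\DD(X_2),
\end{equation}
which for complexes is induced by the long exact sequence. At $\theta$ that sequence is the same for all spliced sums. So (\ref{MV}) respects orientations up to a universal sign.

At a point of $\ga$, gauge the boundary holonomy to be diagonal with the chosen eigenline first. With $su(2)$ coefficients we have $H^0(X)=0$, $H^1(X)=T\ga$ and $H^2(X)\cong H^2(T)=H^2(T;\RR)\kappa$. So $\DD(X)$ orients $\ga$, provided twisting preserves orientations. Twisting acts on the adjoint connection by the $SO(3)$ gauge transformation $\exp(\pi\phi\kappa)$. On diagonal connections this acts trivially on the $\RR\kappa$ summand of (\ref{complex}) and complex linearly on the rest, so it does preserve orientations. Let $(\dot a,\dot b)$ denote the derivative of $(\arg a,\arg b)$ along a positive tangent vector.

\begin{lem}\label{signs}
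There are signs $\delta_0$ and $\delta$, independent of the knots and the perturbations, with the following properties.
\begin{enumerate}
\item[(i)] Each $B\in\MM^r_{h_i}(Y_i)$ gives two points of $\ga_i$, lying over $(1,e^{\pm i\beta_B})$. At both of them $\ve(B)=\delta_0\sgn\dot a$.
\item[(ii)] For a solution $A$ of type {\rm(b)}, $\ve(A)=\delta\,\sgn(\dot a_1\dot a_2-\dot b_1\dot b_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (ii) first. Put $\kappa_1=\kappa$, $\zeta_1=\zeta$, $\kappa_2=\diag(i,0,-i)$ and $\zeta_2=\diag(i,-2i,i)$. On $X_i$, transport the orientation along a path of block diagonal connections. Then (\ref{complex}) splits according to $\RR\zeta_i\oplus su(2)\oplus\CC^2$. The first summand is constant. The third is complex linear and ends at an acyclic complex, so it has no effect on orientations. The second orients $\ga_i$.

Hence, up to a universal sign, $\DD(X_i)$ is oriented at $A$ by the bases
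$$\zeta_i\in H^0,\qquad \zeta_i\,d\phi_i,\ v_i\in H^1,\qquad \kappa_i\operatorname{vol}_T\in H^2,$$
where $v_i$ is the positive tangent vector of $\ga_i$. In the same way $\DD(T)$ is oriented by a fixed basis of $H^*(T;\RR)\otimes\ttt$.

Since $Y$ is acyclic, the Mayer--Vietoris sequence consists of three isomorphisms. Those in degrees $0$ and $2$ are the same for all $A$. In degree $1$, identify $H^1(T)\otimes\ttt$ with $\ttt\oplus\ttt$ by evaluating on $\mu_1$ and $\ell_1$. Up to a common nonzero constant, the four basis vectors become
$$(\zeta_1,0),\qquad(\tfrac12\dot a_1\kappa_1,\dot b_1\kappa_1),\qquad(0,\zeta_2),\qquad(\dot b_2\kappa_2,\tfrac12\dot a_2\kappa_2).$$
Divide by the first and third. The quotient has coordinates $u_1-u_2$ and $u'_1-u'_3$, where $(i\diag(u),i\diag(u'))\in\ttt\oplus\ttt$. The other two vectors become $(\dot a_1,\dot b_1)$ and $(\dot b_2,\dot a_2)$. Now (\ref{MV}) gives (ii).

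For (i), note that $\ve(B)$ is also the parity of the $su(2)$ spectral flow. Apply the same argument to $X_i\cup V$ with $su(2)$ coefficients, for either choice of eigenline. Here $H^*(V)$ has basis $\kappa,\kappa\,d\phi$. The determinant in degree $1$ is a universal multiple of $\dot a$.
\end{proof}

The components of type (b) thus contribute $\delta\,\ga_1\cdot\ga_2^t$. To evaluate this number we close up the curves by arcs of abelian connections, following an idea of Herald \cite{herald2}.

For $y\in U(1)\setminus R_K$, let $d(y)$ be the degree of $a:\ga\to U(1)$ over $y$, and set
$$w_K(y)=d(y)-d(1).$$
This function is locally constant. It does not depend on the small generic perturbation, because a generic path of perturbations gives a compact oriented cobordism over $y$. Exchanging the eigenlines inverts $a$ and changes the sign of $\kappa$, so it reverses the orientation of $\ga$. Hence $w_K(y^{-1})=w_K(y)$.

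The curve $\ga$ is a cycle relative to $R_K\times\{1\}$, and its boundary is given by the jumps of $d$. Subtract from it the circle $U(1)\times\{1\}$, weighted by $w_K$. The result is an absolute cycle $\bar\ga$ in $U(1)^2$.

\begin{lem}\label{class}
For a universal sign $\delta_1$, the degrees of $a$ and $b$ on $\bar\ga_i$ are
$$2\delta_1\la_{SU(2)}(Y_i)\qquad\text{and}\qquad\delta_1\Delta''_{K_i}(1).$$
\end{lem}

\begin{proof}
The weight $w_K$ vanishes near $1$. So the first formula follows by counting points over $a=1$, using Lemma \ref{signs}(i) and Proposition \ref{def}.

The dual knot in the $+1$ surgery has the same exterior, the same longitude and the same class $d\phi$. Its curve is therefore $\ga_i$ with the same orientation, but its meridian is $\mu\ell$, so its first coordinate is $ab^2$. The circle $ab^2=1$ meets $U(1)\times\{1\}$ only at $(1,1)$. By the same count and Casson's surgery formula, $ab^2$ has degree $2\delta_1(\la_{SU(2)}(Y_i)+\Delta''_{K_i}(1))$ on $\bar\ga_i$. Subtracting gives the degree of $b$.
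\end{proof}

It follows that
\begin{equation}\label{closed}
\bar\ga_1\cdot\bar\ga_2^{\,t}=4\,\la_{SU(2)}(Y_1)\la_{SU(2)}(Y_2)-\Delta''_{K_1}(1)\Delta''_{K_2}(1).
\end{equation}
The two weighted circles meet only at $(1,1)$, where both weights vanish. Each curve meets the weighted circle of the other at the points of Lemma \ref{signs}(i), with local sign $\sgn\dot a$. By Proposition \ref{generic}(ii), these points avoid the jumps of the weight. Therefore
$$\ga_1\cdot\ga_2^t=\bar\ga_1\cdot\bar\ga_2^{\,t}+2\delta_0\sum_{\{i,j\}=\{1,2\}}\ \sum_{B\in\MM^r_{h_i}(Y_i)}\ve(B)\,w_{K_j}(e^{i\beta_B}).$$
Put
$$u_K(\beta)=2\delta\delta_0\,w_K(e^{i\beta})+\tfrac12s_K(\beta).$$
Together with (\ref{type a}) and Proposition \ref{tori}, we obtain
\begin{equation}\label{master}
\begin{split}
\la_{SU(3)}(Y)={}&\la_{SU(3)}(Y_1)+\la_{SU(3)}(Y_2)+\delta\,\bar\ga_1\cdot\bar\ga_2^{\,t}\\
&+\sum_{\{i,j\}=\{1,2\}}\ \sum_{B\in\MM^r_{h_i}(Y_i)}\ve(B)\,u_{K_j}(\beta_B).
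\end{split}
\end{equation}

\begin{lem}\label{cancel}
For every knot $K$, the function $u_K$ vanishes wherever $e^{i\beta}\notin R_K$.
\end{lem}

\begin{proof}
The function is locally constant and vanishes near $0$. So it suffices to show that $u_K(\beta)=u_K(\beta')$ for any $\beta,\beta'\in(0,\pi)$ in its domain. We apply (\ref{master}) with $K_2=K$ and with $K_1$ the test knot $K_0$.

Choose a Morse function $f$ on the flat $SU(2)$ moduli space of $Y_0$ which has a critical point $c\in C_0$ of angle $\beta$ and has all its critical points in the domain of $u_K$. The isolated points cause no difficulty, since $\Delta_K(i)\neq0$. Let $f'$ be obtained from $f$ by a diffeomorphism of $C_0$ that moves $c$ to a point of angle $\beta'$ and fixes the other critical points.

The $SO(3)$ holonomies along generators of $\pi_1X_1$ embed the nontrivial part of this moduli space in the free part of $SO(3)^n/SO(3)$. So $f$ and $f'$ are restrictions of adapted functions. Take $h_1$ and $h_1'$ close to small multiples of these functions, and choose $h_2$ so that both $(h_1,h_2)$ and $(h_1',h_2)$ satisfy Proposition \ref{generic}.

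By the $SU(2)$ case of \cite[Lemma 7]{bh2}, the nontrivial $SU(2)$ solutions on $Y_0$ lie near the critical points, with signs determined by the Morse indices. The sums with $i=1$ in (\ref{master}) for $h_1$ and $h_1'$ therefore differ by $\pm(u_K(\beta)-u_K(\beta'))$. The sum with $i=2$ is the same for both, as $u_{K_0}$ does not depend on the perturbation. All other terms are topological invariants, by (\ref{closed}). Hence $u_K(\beta)=u_K(\beta')$.
\end{proof}

It remains to determine $\delta$. Take $K_1$ and $K_2$ to be unknots in Poincar\'e spheres, so that $Y=Y_1\#Y_2$. Theorem 1 of \cite{bh2} states that
$$\la_{SU(3)}(Y_1\#Y_2)=\la_{SU(3)}(Y_1)+\la_{SU(3)}(Y_2)+4\la_{SU(2)}(Y_1)\la_{SU(2)}(Y_2).$$
The last term is nonzero, so (\ref{closed}) and (\ref{master}) give $\delta=1$. This completes the proof of Theorem \ref{main}.

\bigskip\noindent
{\it Remark.} Herald \cite{herald2} identified the jumps of the count $w_K$ with those of the Levine--Tristram signature. Lemma \ref{cancel} is a spectral flow form of this result. Deriving it from the invariance of $\la_{SU(3)}$ avoids any comparison of orientation conventions.

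\bigskip\noindent
{\it Remark.} The nonabelian $SU(2)$ representations of the trefoil group form one regular arc, parameterized by the meridian angle in $(\pi/6,5\pi/6)$ \cite{klassen}. Along it $l=-m^{\mp6}$, according to chirality. Splice two trefoils with $l=-m^{-6}$. The flat connections of type (b) are the solutions of
$$y=-x^{-3},\qquad x=-y^{-3},\qquad \arg x,\ \arg y\in(\pi/3,5\pi/3).$$
These equations give $x^8=1$, and the solutions are $x=e^{k\pi i/4}$ with $k=2,3,5,6$. So there are four isolated irreducible representations, in agreement with Theorem \ref{S3}. As for the sign, the gluing exchanges the two coordinates of $U(1)^2$, so the two products in (\ref{closed}) must enter with opposite signs. The connected sum formula makes the first one positive.

\section{The Integer Valued Invariant}

We recall $\tau_{SU(3)}$ from \cite{bhk1}. For a nontrivial flat $SU(2)$ connection $A$, put
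$$r^+(A)=r(A),\qquad r^-(A)=r(A)-\dim H^1(Y;\hhp).$$
The interval $[r^-(A),r^+(A)]$ contains the corresponding interval of every nearby flat connection. Since $\hhp$ is quaternionic, $r^\pm(A)\in2-4\CS(A)+4\ZZ$.

For each component $C$ of the reducible flat moduli space, let $\alpha^+_C=\max_Cr^+$ and $\alpha_C^-=\min_Cr^-$, and write $\alpha_C=\alpha_C^++\alpha_C^-$. Let $n_C$ be the sum of the signs $\ve$ of the reducible solutions near $C$, for a small generic perturbation. By Proposition 5 and the proof of Lemma 6 in \cite{bhk1}, $n_C$ is well defined and
\begin{equation}\label{tau}
\tau_{SU(3)}=\la_{SU(3)}-\frac14\sum_Cn_C\,\alpha_C .
\end{equation}

If $C$ is such a component for $Y_1$ or $Y_2$, let $C'$ be the component for the spliced sum which contains the connections $A'$ with $[A]\in C$.

\begin{prop}\label{tau splice}
With $C$ running over the components for both $Y_1$ and $Y_2$,
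\begin{align*}
\tau_{SU(3)}(Y)={}&\tau_{SU(3)}(Y_1)+\tau_{SU(3)}(Y_2)+4\la_{SU(2)}(Y_1)\la_{SU(2)}(Y_2)\\
&-\Delta''_{K_1}(1)\Delta''_{K_2}(1)-\frac14\sum_Cn_C\,(\alpha_{C'}-\alpha_C).
\end{align*}
\end{prop}

\begin{proof}
The reducible solutions on $Y$ are of type (a) or (c). Those of type (c) contribute nothing to the numbers $n$, by Proposition \ref{tori}. Those of type (a) have $\ve(B')=\ve(B)$. So the number $n$ of a component for $Y$ is the sum of the $n_C$ over all $C$ such that $C'$ is that component. Now combine (\ref{tau}) with Theorem \ref{main}.
\end{proof}

For knots in $S^3$ the last sum is empty, and Theorem \ref{S3} follows.

To study parity, define the integer $\omega_C=\frac14(\alpha_C^+-\alpha_C^-)$. Then $\frac14\alpha_C=\frac12\alpha_C^-+\omega_C$. The components $C$ and $C'$ have the same Chern--Simons value modulo $\ZZ$, so $\alpha^-_{C'}-\alpha_C^-\in4\ZZ$. Taking $K_2$ to be a trefoil in $S^3$, we get
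\begin{equation}\label{parity}
\tau_{SU(3)}(Y)-\tau_{SU(3)}(Y_1)\equiv\sum_Cn_C\,(\omega_{C'}-\omega_C)\pmod 2 .
\end{equation}
The description of the trefoil arc shows that $w_{K_2}(e^{i\beta})$ is $0$ for $\beta<\pi/3$ and $\pm1$ for $\pi/3<\beta<\pi$. By Lemma \ref{cancel}, $s_{K_2}$ is $0$ and $\pm4$ on these two intervals. At $\beta=\pi/3$, which corresponds to the simple roots of $\Delta_{K_2}$, the group $H^1(X_2;\hhp)$ has real dimension $4$ and $H^*(T;\hhp)=0$.

Now let $Y_1=\Sigma=\Sigma(2,3,5,7,11)$. With $(p_1,\dots,p_5)=(2,3,5,7,11)$,
$$\pi_1\Sigma=\langle x_1,\dots,x_5,z\mid z\text{ central},\ x_k^{p_k}=z^{-q_k},\ x_1x_2x_3x_4x_5=1\rangle .$$
The Seifert invariant $q_1$ is odd. Multiplying the $x_k$ by powers of $z$, we arrange that $q_4$ is odd and $q_2,q_3,q_5$ are even. Let $K_1$ be any knot representing $g=x_4x_5$.

We use the following facts from \cite{fs,kk}. A nontrivial $SU(2)$ representation sends $z$ to $\pm1$. The components $C$ are obtained by prescribing $z$ and the angles $\vartheta_k\in[0,\pi]$ of the $x_k$. If $k$ of the generators $x_1,\dots,x_5$ are noncentral, then $C$ is a closed oriented nondegenerate manifold of dimension $2k-6$. Thus $n_C=\pm\chi(C)$, and the two dimensional components do not affect (\ref{parity}).

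As $x_4$ and $x_5$ vary in their conjugacy classes, the angle $\beta$ of $g$ ranges over
$$J=\big[\,|\vartheta_4-\vartheta_5|,\ \min(\vartheta_4+\vartheta_5,\,2\pi-\vartheta_4-\vartheta_5)\,\big].$$
Each interior value determines the pair up to conjugacy. We record $\vartheta_4$, $\vartheta_5$ and $J$ in units of $\pi/77$, in which $\pi/3$ is $25\frac23$.

\medskip\noindent
{\it Zero dimensional components.} Here $\beta$ is a multiple of $\pi/2$, $\pi/3$, $\pi/5$, $\pi/7$ or $\pi/11$, and so is never $\pi/6$ or $5\pi/6$. We have $\beta=\pi/3$ exactly when $z=1$, $x_1=-1$, $x_3=1$ and $x_2,x_4,x_5$ are noncentral. Then $\vartheta_4\in\{22,44,66\}$ and $\vartheta_5\in\{14,28,42,56,70\}$. There is one such point for each pair with $\pi/3\in J$, and there are eight of these pairs:
\begin{gather*}
(22,14),\ (22,28),\ (22,42),\ (44,28),\\
(44,42),\ (44,56),\ (66,42),\ (66,56).
\end{gather*}

\medskip\noindent
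{\it Four dimensional components.} Here $z=-1$, $\vartheta_1=\pi/2$, $\vartheta_2=2\pi/3$, and $\vartheta_3$ is $2\pi/5$ or $4\pi/5$. Also $\vartheta_4\in\{11,33,55\}$ and $\vartheta_5\in\{14,28,42,56,70\}$. The angle of $x_1x_2$ ranges over $[\pi/6,5\pi/6]$, which contains $\vartheta_3$ and $\pi-\vartheta_3$. So $x_1x_2x_3$ attains $\pm1$, and hence every angle. All these components are therefore nonempty, and $\beta(C)=J\subset(0,\pi)$.

The elements $x_1,x_2,x_3$ can commute only if $\beta=k\pi/30$, where $k\in\{7,13,17,23\}$ for $\vartheta_3=2\pi/5$ and $k\in\{1,11,19,29\}$ for $\vartheta_3=4\pi/5$. Let $\Phi$ be the set of all eight of these angles. In our units they are approximately
$$2.57,\quad17.97,\quad28.23,\quad33.37,\quad43.63,\quad48.77,\quad59.03,\quad74.43 .$$
A product map on conjugacy classes is a submersion at noncommuting tuples. So the critical values of $\beta|_C$ lie in $\Phi\cup\partial J$. In particular $\pi/6$, $\pi/3$ and $5\pi/6$ are regular values.

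Conjugating $x_4$ and $x_5$ by the centralizer of $g$ defines a circle action on $C$, the twist flow of \cite{goldman}. Its fixed points are those where $x_4,x_5$ commute or $x_1,x_2,x_3$ commute. The former make up closed oriented surfaces. The latter are isolated, with one for each of the four relevant angles that lies in $J$. So the Euler characteristics of the two components with given $(\vartheta_4,\vartheta_5)$ add up to $\#(\Phi\cap J)$ modulo $2$. The pairs with $\pi/3\in J$ are the following.
$$\begin{array}{c|c|c}
(\vartheta_4,\vartheta_5)&J&\#(\Phi\cap J)\\ \hline
(11,28)&[17,39]&3\\
(33,14)&[19,47]&3\\
(33,28)&[5,61]&6\\
(33,42)&[9,75]&7\\
(33,56)&[23,65]&5\\
(55,42)&[13,57]&5\\
(55,56)&[1,43]&4\\
(55,70)&[15,29]&2
\end{array}$$
The last column adds up to $35$.

\begin{lem}\label{width}
Suppose $C$ has dimension $0$ or $4$. Then $\omega_{C'}-\omega_C$ is $1$ if $\pi/3\in\beta(C)$, and is $0$ otherwise.
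\end{lem}

\begin{proof}
We first show that $A\mapsto A'$ maps $C$ onto $C'$. If it does not, there are representations $\rho_n$ of $\pi_1Y$, nonabelian on $X_2$, which converge to $A'$ for some $[A]\in C$. From the trefoil arc we see that $\beta_A$ is $\pi/6$ or $5\pi/6$, and that $\rho_n(\mu_1)=\rho_n(\ell_2)\ne1$ for large $n$. So $C$ is four dimensional and $d\beta\neq0$ at $A$.

The image of $H^1(X_1;su(2))$ in $H^1(T;su(2))\cong\RR^2$ is a line. It contains the image of $T_AC$, which is nonzero and consists of classes that extend over $V$. Hence $H^1(\Sigma;su(2))=T_AC$ maps onto $H^1(X_1;su(2))$. So near $A$ the manifold $C$ is the whole flat $SU(2)$ moduli space of $X_1$. This forces $\rho_n(\mu_1)=1$, a contradiction.

If $C$ is a point, then $4\omega_C=\dim H^1(\Sigma;\hhp)$, and likewise for $C'$. The dimension increases by $4$ when $\beta=\pi/3$. Otherwise it is unchanged, by Lemma \ref{replace}.

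If $C$ is four dimensional, the central element $z$ acts on $\hhp$ by $-1$, so $H^*(\Sigma;\hhp)=0$. Then $r^+=r^-$ is a constant $r_0$ on $C$, and $\omega_C=0$. On $C'$ we have $r^+=r^-=r_0+s_{K_2}(\beta)$ wherever $\beta\ne\pi/3$. So $\omega_{C'}=0$ if $\pi/3\notin\beta(C)$. At a point with $\beta=\pi/3$, the interval $[r^-,r^+]$ has length $4$. It contains both nearby values $r_0$ and $r_0\pm4$, because $\pi/3$ is a regular value. In that case $\omega_{C'}=1$.
\end{proof}

By (\ref{parity}) and Lemma \ref{width},
$$\tau_{SU(3)}(Y)-\tau_{SU(3)}(\Sigma)\equiv8+35\equiv1\pmod2 .$$
The invariant $\tau_{SU(3)}$ satisfies the same connected sum formula as $\la_{SU(3)}$ \cite[Theorem 4]{bhk1}. It is therefore additive modulo $2$, and $\tau_{SU(3)}(Y\#\Sigma)$ is odd. This completes the proof of Theorem \ref{odd}.

\end{document}
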